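# Blaschke's chord length problem: typical uniqueness and continuous non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blaschke asked whether a convex body is determined by its chord length distribution. We prove that most planar convex bodies, in the sense of Baire category, are so determined among all convex bodies. In contrast, in every dimension $d\ge2$ there are infinite-dimensional continuous families of pairwise non-congruent convex bodies with the same distribution. We also prove that every convex polygon is determined up to finitely many possibilities, that the edge lengths of every convex polyhedron are determined, and that in every dimension a generic intersection of finitely many half-spaces is determined among all convex polytopes.

## 1. Introduction

For a convex body $K\subset\mathbb R^d$, $d\ge2$, let $\Phi_K(r)$ be the motion-invariant measure of the lines that meet the interior of $K$ in a chord of length at most $r$. This *chord length distribution* carries the same information as the distribution of $|x-y|$ on $K\times K$, and as the direction-averaged covariogram measured in small-angle scattering.

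Call two bodies, convex or not, *equivalent* if their distance distributions agree. Call a convex body *determined* if every convex body equivalent to it is congruent to it.

**Previous results.** Mallows and Clark [MC] answered Blaschke's question negatively with a pair of polygons. Other examples are in [C, GP]. Balls are determined, by the isoperimetric inequality. Gates [G1] gave recognition results for triangles and quadrilaterals. Waksman [W] reconstructed sufficiently asymmetric convex polygons, and obtained finiteness under weaker asymmetry assumptions.

O'Hara [O] recently proved that generic polygons, convex or not, are distinguished from one another. He left open whether a generic polygon can be equivalent to a non-generic one.

The full covariogram, which retains directions, determines every planar convex body [AB], and the same has been announced in $\mathbb R^3$ [X]. These results do not apply to the averaged data.

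**New results.**

**Theorem A.** *The determined bodies form a dense $G_\delta$ subset of the space of planar convex bodies with the Hausdorff metric.*

**Theorem B.** *Let $P$ be any convex polygon. Every convex body equivalent to $P$ is a polygon with the same side lengths, counted with multiplicity. Up to congruence there are only finitely many such bodies.*

For a face $F$ of a $d$-polytope $P$, let $N_F$ be the number of maximal chains of faces from $F$ to $P$. Below, "generic" means that the parameters lie in a suitable open dense set of full measure.

**Theorem C.**

*(a) Equivalent convex $d$-polytopes have the same number of complete flags of faces, and the same measure $\sum_E N_E\,\delta_{|E|}$, summed over edges. For $d=2,3$ they therefore have the same multiset of edge lengths.*

*(b) For all $n>d\ge2$, a $d$-polytope defined by $n$ generic linear inequalities is congruent to every convex polytope equivalent to it.*

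*(c) A generic simple $n$-gon, convex or not, is congruent to every simple polygon equivalent to it.*

Part (c) removes the hypothesis on the competitor in O'Hara's theorem, although our generic class is not literally his. Explicit conditions for (b) are given in Section 5.

**Theorem D.** *Let $k\ge2$. Every neighbourhood of the unit disc contains a family of pairwise non-congruent, mutually equivalent convex bodies, continuously parametrized by a ball in an infinite-dimensional Banach space. Their boundaries are $C^k$ with positive curvature, except at one corner. Taking products with a cube gives infinite-dimensional families of non-congruent equivalent convex bodies in every dimension.*

To my knowledge, neither a uniqueness theorem for typical convex bodies nor a nontrivial continuous family of equivalent convex bodies was known. I do not prove Theorem A for $d\ge3$. The only missing step is to show that a convex body equivalent to a generic polytope is a polytope.

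## 2. Recognizing polygons

Put
$$H_K(s)=\iint_{K\times K}e^{-s^2|x-y|^2}\,dx\,dy .$$
Its Taylor coefficients give the even moments of the distance distribution, so equivalence means equality of $H$. For convex $K$, the Blaschke–Petkantschin formula [S] gives
$$\iint_{K\times K}|x-y|^{2k}\,dx\,dy=\frac{2}{(2k+d)(2k+d+1)}\int r^{2k+d+1}\,d\Phi_K(r),$$
so $H_K$ and $\Phi_K$ determine each other. Equivalent bodies have the same volume and diameter.

For a body with piecewise $C^1$ boundary and outer normal $\nu$, two applications of the divergence theorem give, as in [O],
$$\iint_{K\times K}\Delta\varphi(x-y)=-\iint_{\partial K\times\partial K}\varphi(x-y)\langle\nu_x,\nu_y\rangle .\tag{1}$$

Gates [G2] observed that polygons and smooth bodies behave differently at the ends of the range of $\Phi_K$. We need an exact criterion.

**Proposition 2.1.** *A planar convex body $K$ is a polygon if and only if $\Phi_K$ is linear on some interval $[0,r_0]$.*

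*Proof.* For a unit vector $u$, let $\ell_u(t)$ be the length of the section of $K$ at depth $t$ below the support line with outer normal $u$. This function is concave. For $r$ less than twice the inradius, put $\delta_u(r)=\min\{t\ge0:\ell_u(t)\ge r\}$. Then $\delta_u$ is convex, $\delta_u(0)=0$, and
$$\Phi_K(r)=\int_{S^1}\delta_u(r)\,du .$$
Thus, for small $r_0$, $\Phi_K$ is linear on $[0,r_0]$ exactly when almost every $\delta_u$ is.

Suppose $K$ is a polygon and $u$ is not normal to a side. The cap in direction $u$ is a triangle until its base reaches a second vertex. The base then joins a vertex to a side not containing it, so its length is bounded below independently of $u$. This proves one implication.

Conversely, suppose $\delta_u$ is linear on $[0,r_0]$ and the support line touches $K$ in one point. The second condition excludes only countably many $u$. Then $\ell_u$ is linear on $[0,\delta_u(r_0)]$. It is a concave boundary function minus a convex one, so both are linear, and the cap is a triangle with base $r_0$. Its apex is therefore an endpoint of a maximal boundary segment of length at least $r_0/2$.

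Such endpoints form a finite set $V$. The support functions of $K$ and $V$ agree almost everywhere, so $K=\operatorname{conv}V$. ∎

## 3. A normal form for Gaussian integrals

Define iterated integrals by $[\,]=1$ and
$$[p_1|\cdots|p_j](s)=\int_0^s p_1e^{-p_1^2\sigma^2}\,[p_2|\cdots|p_j](\sigma)\,d\sigma .$$
They are entire in $s$ and odd in each $p_i$. A *word* $\omega=p_1|\cdots|p_j$ is a finite sequence of positive letters. A *monomial* is a function
$$s^me^{-\lambda s^2}[\omega],\qquad m\in\mathbb Z,\ \lambda\ge0 .$$
Its *exponent* is $\lambda$ and its *weight* is $\lambda+\sum p_i^2$.

**Lemma 3.1.** *The monomials are linearly independent.*

*Proof.* We use the standard argument for Chen's iterated integrals. The functions $s^me^{-\lambda s^2}$ are linearly independent. Let $\mathbb F$ be the field they generate over $\mathbb R$.

Suppose $\sum c_\omega[\omega]=0$ is a nontrivial relation over $\mathbb F$. Choose it with the maximal word length $j\ge1$ as small as possible, and then with the fewest words of length $j$. Normalize so that $c_{\omega_0}=1$ for one of those words.

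The derivative of the relation is a smaller relation, hence trivial. So the coefficients of words of length $j$ are constant. The coefficient of $\omega_0$ with its first letter deleted then yields $f\in\mathbb F$ with $f'=\sum b_pe^{-p^2s^2}$, where the constants $b_p$ are not all zero.

As $s\to+\infty$, every nonzero element of $\mathbb F$ has the form $e^{-\lambda s^2}R(s)(1+O(e^{-\epsilon s^2}))$ with $\lambda$ real and $R$ rational. Apply this to $f(\infty)-f$, and let $p$ be least with $b_p\ne0$. It follows that $e^{p^2s^2}\int_s^\infty e^{-p^2\sigma^2}d\sigma$ has the asymptotic series of a rational function. But its series
$$\frac1{2p^2s}\sum_{i\ge0}\frac{(-1)^i(2i-1)!!}{(2p^2s^2)^i}$$
diverges. ∎

We may therefore speak of the coefficient of a monomial in a finite linear combination.

Let $L$ be a linear map between Euclidean spaces and put $q(z)=|Lz|^2$. For an affine subspace $A$ put $\operatorname{rk}A=\dim L(A)$. A *flag* in $A$ is a chain of affine subspaces $A=A_n\supset\cdots\supset A_0$, with $\dim A_i=i$, together with a unit normal to each $A_{i-1}$ in $A_i$. Write $\lambda_i=\min_{A_i}q$. A complete flag of faces of a convex polytope gives a flag by taking affine hulls and outer normals.

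**Lemma 3.2.** *Fix $A$ and a polynomial $f$ on $A$. One can assign a function $T_{\mathfrak f}(s)$ to each flag $\mathfrak f$ in $A$ so that the following hold.*

1. *For every convex polytope $X$ with affine hull $A$, $\int_Xfe^{-s^2q}$ is the sum of $T_{\mathfrak f}$ over the flags of $X$.*
2. *Reversing one normal changes the sign of $T_{\mathfrak f}$.*
3. *We have*
$$T_{\mathfrak f}=\sum_jR_j(s)\,e^{-\lambda_js^2}\Big[\sqrt{\lambda_{j-1}-\lambda_j}\,\Big|\cdots\Big|\,\sqrt{\lambda_0-\lambda_1}\Big].$$
*The sum is over those $j$ for which $L$ is injective on $A_j$, and $R_j$ is a Laurent polynomial of degree at most $j-2\operatorname{rk}A$.*

*In particular, every monomial in $T_{\mathfrak f}$ has weight $q(A_0)$ and exponent at least $\min_Aq$.*

*Proof.* We induct on $n=\dim A$, the case $n=0$ being trivial. All choices below depend only on $A$ and $f$.

Suppose $L$ is not injective on $A$. Choose a direction $\xi\neq0$ of $A$ with $L\xi=0$, and a polynomial $f_1$ with $\partial_\xi f_1=f$. Then
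$$\int_Xfe^{-s^2q}=\sum_{Y\text{ facet}}\langle\xi,\nu_Y\rangle\int_Yf_1e^{-s^2q}.$$
A hyperplane with $\langle\xi,\nu\rangle\ne0$ has the same rank as $A$, so the induction applies.

Now suppose $L$ is injective on $A$. Choose coordinates in which $q=\lambda_n+|z|^2$; this changes the measure by a constant factor. Write $f=f(0)+\sum z_if_i$ with $\deg f_i<\deg f$, and use
$$z_if_ie^{-s^2q}=\frac1{2s^2}\Big((\partial_if_i)e^{-s^2q}-\partial_i(f_ie^{-s^2q})\Big).$$
The first term has lower polynomial degree. The second gives facet integrals, odd in the normal, in which the factor $s^{-2}$ compensates for the loss of one in rank. By induction on $\deg f$ it remains to treat $f=1$.

Put $J_X=s^n\int_Xe^{-s^2|z|^2}$. Define $J_Y$ similarly for each face, with the origin projected to its affine hull. The divergence theorem for $ze^{-s^2|z|^2}$ gives
$$J_X'=\sum_{Y\text{ facet}}p_Ye^{-p_Y^2s^2}J_Y,\qquad J_X(0)=0,\tag{2}$$
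where $p_Y=\langle z,\nu_Y\rangle$ on $Y$. Iterating gives the required form with $j=n$. ∎

For convex polytopes $F,G\subset\mathbb R^d$ of any dimensions, put $H_{F,G}=\int_F\int_Ge^{-s^2|x-y|^2}$ and $H_F=H_{F,F}$. Lemma 3.2 applies with $X=F\times G$ and $L(x,y)=x-y$. Hence *every weight in $H_{F,G}$ is the squared distance from a vertex of $F$ to a vertex of $G$.* For a segment $E$ of length $a$,
$$H_E=2as^{-1}[a]+s^{-2}(e^{-a^2s^2}-1).\tag{3}$$

We also need an explicit planar formula. Let $P$ be a simple polygon, always taken without straight angles. Orient it counterclockwise, with unit tangent $t_E$ on the side $E=[x^-,x^+]$. For a vertex $v$ put
$$\eta(v,E)=t_E\wedge(v-x^-),\qquad b^\pm=\langle x^\pm-v,t_E\rangle,\qquad \kappa(v,E)=\cot\phi^--\cot\phi^+ .$$
Here $\phi^-$ and $\phi^+$ are the angles from $t_E$ to the incoming and outgoing tangents at $v$. A cotangent is omitted if the corresponding side is parallel to $E$.

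**Lemma 3.3.** *The function $U_P=2s^2(s\partial_s+2)H_P$ equals*
$$\sum_{E\parallel E'}\langle t_E,t_{E'}\rangle H_{E,E'}+\frac2{s^2}\sum_{v,E}\kappa(v,E)\big([\eta|b^+]-[\eta|b^-]\big).\tag{4}$$
*The first sum includes $E=E'$ and contains only words of length at most one.*

*Proof.* By (1), $U_P=\sum_{E,E'}\langle t_E,t_{E'}\rangle H_{E,E'}$. Parallel pairs have rank one, which gives the last assertion.

For a non-parallel pair, $s^2H_{E,E'}=J_\Pi/|t_E\wedge t_{E'}|$, where $\Pi$ is the parallelogram $E'-E$. Let $v$ be an endpoint of $E'$. By (2), the side $v-E$ of $\Pi$ contributes
$$\pm\operatorname{sgn}(t_E\wedge t_{E'})\big([\eta|b^+]-[\eta|b^-]\big)$$
to $J_\Pi$, with the plus sign when $v$ is the terminal point of $E'$. The other two sides of $\Pi$ are obtained by exchanging $E$ and $E'$. Summing gives (4). ∎

## 4. Proof of Theorem C(a)

Let $F$ be a convex $k$-polytope and $\omega$ a word of length $j$. Let $c_F(\omega)$ be the coefficient in $H_F$ of the monomial $s^{j-2k}[\omega]$, which has exponent zero.

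**Proposition 4.1.** *For a convex $d$-polytope $P$ and a word $\omega$ of length $j\le d$,*
$$c_P(\omega)\prod_{k=j+1}^d2(j-k)=\sum_{\dim F=j}N_F\,c_F(\omega).\tag{5}$$

*Proof.* Apply (1) in the affine hull of a $k$-face $F$:
$$2s^2(s\partial_s+k)H_F=\sum_{G,G'\text{ facets of }F}\langle\nu_G,\nu_{G'}\rangle H_{G,G'} .$$
We compare the coefficients of $s^{j-2k+2}[\omega]$. Differentiating an iterated integral creates a positive exponent, so the left side gives $2(j-k)c_F(\omega)$.

If $G\ne G'$ are parallel, all exponents in $H_{G,G'}$ are positive. If they are not parallel, $G\times G'$ has rank $k$, so $[\omega]$ occurs only with powers of $s$ at most $j-2k$. Only the terms $G=G'$ contribute, and
$$2(j-k)c_F(\omega)=\sum_Gc_G(\omega).$$
Iterating proves (5). ∎

For the empty word, the right side of (5) is the number of complete flags. For $\omega=a$ it is $2a\sum_{|E|=a}N_E$, by (3). Finally, $N_E=1$ when $d=2$ and $N_E=2$ when $d=3$. This proves Theorem C(a).

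## 5. Proof of Theorem C(b)

A $d$-polytope is *simple* if each vertex lies on exactly $d$ edges. Any two edges at a vertex then lie in a 2-face, and we call the angle between them a *face angle*. Consider the following conditions.

- **(G1)** The distances between vertices are pairwise distinct.
- **(G2)** No three vertices form a right angle, and no two edges are parallel.
- **(G3)** The face angles have pairwise distinct sines.
- **(G4)** If $vx$ and $vy$ are distinct edges, then $|x+y-2v|$ is not a distance between two vertices.

**Theorem 5.1.** *A simple convex polytope $P$ satisfying (G1)–(G4) is congruent to every convex polytope $Q$ equivalent to it.*

*Proof.* **Step 1: for any two vertices $v,w$ of $P$, the weight $\mu=|v-w|^2$ occurs in $H_P$.**

By (G1), the part of $H_P$ of weight $\mu$ comes from the flags of $P\times P$ ending at $(v,w)$ or $(w,v)$. The vertex $(v,w)$ is simple, and by (G2) the derivative of $q$ along each of its $2d$ edges is nonzero.

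As in the Lawrence–Varchenko decomposition, reverse the edges along which $q$ increases. Let $\Pi$ be a small parallelepiped at $(v,w)$ spanned by the resulting directions. At its other vertices $q<\mu$.

Reversing one edge reverses exactly one normal in each flag ending at $(v,w)$. So the contribution of $(v,w)$ to $H_P$ is $\pm S$, where $S$ is the part of $\int_\Pi e^{-s^2q}$ of weight $\mu$. By symmetry, $(w,v)$ contributes the same function with the same sign.

Put $s=iy$ and let $y\to\infty$. A monomial of weight $\mu'$ is $O(y^Ce^{\mu'y^2})$, whereas $\int_\Pi e^{y^2q}$ grows faster than $e^{\mu'y^2}$ for every $\mu'<\mu$. Hence $S\ne0$.

**Step 2: $Q$ is simple and has the same distances.**

Let $P$ and $Q$ have $n$ and $n'$ vertices. By Step 1, $Q$ has at least $\binom n2$ distinct distances between vertices, so $n'\ge n$.

An $i$-face lies in at least $d-i$ faces of dimension $i+1$. So each vertex lies in at least $d!$ complete flags, with equality exactly when it is simple. Theorem C(a) now gives $d!\,n\ge d!\,n'$.

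Thus $n=n'$, $Q$ is simple, and its distances are exactly those of $P$. By Theorem C(a), equality of length defines a bijection $E\mapsto E^*$ from the edges of $P$ to those of $Q$.

**Step 3: reading the face angles.**

For an edge $E=vw$ of length $a$, put
$$\Sigma(E)=\{p/a:\ c_P(p|p')\ne0\text{ for some }p'>0\text{ with }p^2+p'^2=a^2\},$$
and define $\Sigma(E^*)$ in the same way using $Q$. The two sets are equal, since $H_P=H_Q$.

By (5), such a word comes from a 2-face $F$. By (G1) and Lemma 3.2, it comes from a flag of $F\times F$ ending at $(v,w)$ or $(w,v)$, with $\lambda_2=0$. Its first letter $p=\sqrt{\lambda_1}$ is therefore the distance from one endpoint of $E$ to the line of an edge through the other. So $\Sigma(E)$ is contained in the set of sines of the $2(d-1)$ face angles having $E$ as a side. The same holds for $E^*$ in $Q$.

We claim that in $P$ all these sines occur. Let $\alpha$ be such an angle, in a 2-face $F$, and put $p=a\sin\alpha$ and $p'=a|\cos\alpha|$. By (G1)–(G3), exactly one term in formula (4) for $F$ involves $s^{-2}[p|p']$, and its coefficient $u$ is nonzero.

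Let $A(s)$ and $B(s)$ be the Laurent polynomials multiplying $[p|p']$ and $e^{-p^2s^2}[p']$ in $s^2H_F$. Words of length two in $H_F$ have exponent zero, by Lemma 3.2. Words of length one in $U_F$ also have exponent zero, because $F$ has no parallel sides. The identity $(s^2H_F)'=U_F/(2s)$ therefore gives
$$A'=\tfrac12us^{-3},\qquad B'-2p^2sB=-pA .$$
The constant term of $A$ is $c_F(p|p')$. If it vanished, $B'-2p^2sB$ would be a nonzero multiple of $s^{-2}$. Then $B$ would have top degree $-3$, and the derivative of its lowest term could not cancel.

So $c_F(p|p')\ne0$. By (G1) and (G3), no other 2-face contributes this word to (5). This proves the claim.

Thus $\Sigma(E)$ has $2(d-1)$ elements. It follows that the face angles along $E$ and along $E^*$ have exactly the same sines.

**Step 4: reconstruction.**

Let $E_1=vx$ and $E_2=vy$ meet at angle $\alpha$. By (G3), they are the only edges $E$ with $\sin\alpha\in\Sigma(E)$. The edge $E_1^*$ meets some other edge at an angle with this sine, and by Step 3 that edge must be $E_2^*$. The angle is $\alpha$ or $\pi-\alpha$. In the second case $|x+y-2v|$ would be a distance in $Q$, contradicting (G4) and Step 2. So the angle is $\alpha$.

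The $d$ edges at a vertex of $P$ therefore go to pairwise adjacent edges of $Q$. These share a vertex, unless $d=3$ and the images of $vx,vy,vz$ form a triangle. That would force $|vz|=|xy|$, contrary to (G1). We obtain an isomorphism of edge graphs preserving lengths and face angles.

By the theorem of Blind and Mani-Levitska [BM], an isomorphism between the graphs of simple polytopes extends to their face lattices. Corresponding 2-faces are then congruent, compatibly with the vertex correspondence.

For each vertex $v$ there is a unique isometry $I_v$ taking $v$ and its neighbours to the corresponding vertices of $Q$. It agrees with the vertex correspondence on every 2-face through $v$. If $w$ is adjacent to $v$, then $w$ and all its neighbours lie in such 2-faces, so $I_w=I_v$. All the $I_v$ therefore coincide, and $Q$ is congruent to $P$. ∎

**The conditions are generic.** Outside an algebraic hypersurface in the space of inequalities, $P$ is simple and its vertices are locally rational functions of the coefficients. Each violation of (G1)–(G4) is a polynomial equation in the vertices. It suffices to show that these equations fail for some projective image of $P$ arbitrarily close to $P$.

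Put the origin inside $P$ and apply $z\mapsto z/(1+\ell(z))$, with $\ell$ a small generic linear form. Different pairs of vertices span different lines, and two such lines meet in at most one point of projective space. So no two of their images are parallel.

The functions $\ell\mapsto1/(1+\ell(z))$ are linearly independent for distinct $z$. So in the image, $x+y-2v$ is never a difference of two vertices, because the coefficient of $v$ cannot cancel.

Now apply a generic linear map near the identity, or equivalently choose a generic inner product $g$. Conditions (G1), (G2) and (G4) follow at once.

For (G3), suppose that $\sin^2\angle(u_1,u_2)=\sin^2\angle(u_3,u_4)$ for all $g$, where $u_1$ is parallel to none of the other three vectors. After clearing denominators, the linear form $g\mapsto g(u_1,u_1)$ would divide $g(u_1,u_1)g(u_2,u_2)-g(u_1,u_2)^2$, which is false. This proves Theorem C(b).

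## 6. The planar uniqueness theorems

**Proof of Theorem A.** By Proposition 2.1 and Theorem C(b), generic convex polygons are determined. They are dense in the space of planar convex bodies.

We finish with a category argument of the kind used in [GSW]. Let $\mathcal N_m$ be the set of $K$ having an equivalent convex body $L$ all of whose congruent copies are at Hausdorff distance at least $1/m$ from $K$.

Suppose $K_i\in\mathcal N_m$ converge to a convex body $K$. Their partners $L_i$ have bounded diameters, and areas bounded away from zero. After translations, a subsequence converges to a convex body $L$. Then $H_L=H_K$, and the distance condition passes to the limit. So $\mathcal N_m$ is closed.

The determined bodies form the complement of $\bigcup_m\mathcal N_m$, which is thus a dense $G_\delta$. ∎

**Proof of Theorem B.** Let $Q$ be equivalent to $P$. By Proposition 2.1 and Theorem C(a), it is a polygon with the same side lengths. Let $w$ be its minimal width.

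Suppose $0<\eta(v,E)<w$ in $Q$. Then $v$ lies on neither support line parallel to $E$. So $\phi^-<\phi^+$ both lie in $(0,\pi)$ or both in $(\pi,2\pi)$, and $\kappa(v,E)>0$. Also $[\eta|b^+]-[\eta|b^-]>0$ for $s>0$. The terms of (4) with this first letter cannot cancel. Hence every height $\eta(v,E)\in(0,w)$ belongs to the finite set $\mathcal H$ of first letters of words in $U_P$.

Place $Q$ in a strip of width $w$. Let $v$ be a vertex in the open strip, with exterior angle $\theta$ and adjacent side lengths $a\le b$. The two sides cross the strip in the same sense, at angles $\phi_1,\phi_2\in(0,\pi)$. Therefore
$$w\ge a\sin\phi_1+b\sin\phi_2>a|\sin(\phi_1-\phi_2)|=a\sin\theta .$$
The number $a\sin\theta$ is a height, so it lies in $\mathcal H$. This leaves finitely many possibilities for $\theta$.

The vertices on the boundary of the strip span a segment, triangle or trapezoid $R$. Each boundary chain between consecutive vertices of $R$ has finitely many possible shapes. The area of $Q$ is known, so the side lengths and area of $R$ have finitely many possible values. These determine $R$ up to finitely many choices; for a trapezoid, the bases and the area give the height. Finitely many possibilities for $Q$ remain. ∎

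**Proof of Theorem C(c).** Boutin and Kemper [BK] proved that an $n$-tuple of points in the plane, outside a proper algebraic subset, is determined among all $n$-tuples, up to isometry and relabelling, by its multiset of distances. Assume the vertices of $P$ have this property. Assume also the following generic conditions:

- the distances between vertices are distinct;
- no two segments joining vertices are parallel or perpendicular;
- the heights $|\eta(v,E)|$, for $v\notin E$, are distinct.

Let $Q$ be any equivalent simple polygon. Distinct parallel sides of $Q$ are disjoint, so they contribute nothing of weight zero to (4). By (3), the coefficient of $s^{-2}$ in $U_Q$ is minus the number of sides. Thus $Q$ has $n$ vertices.

Given vertices $v\ne w$ of $P$, choose a side $E$ containing $w$ but not $v$. The pair $(v,E)$ contributes to (4) a nonzero term of weight $|v-w|^2$, and our assumptions prevent its cancellation. So all $\binom n2$ distances of $P$ occur in $Q$, and the two vertex sets are congruent.

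In particular, $Q$ has no parallel sides. For both polygons, the words of length one in (4) are then exactly the side lengths. Since all distances are distinct, the congruence takes sides to sides. ∎

## 7. Proof of Theorem D

For a closed curve $\gamma$ bounding a convex body, put
$$W(r)=\iint \mathbf 1_{\{|\gamma(s)-\gamma(t)|\le r\}}\langle\gamma'(s),\gamma'(t)\rangle\,ds\,dt .$$
This is the normal-weighted distribution of [O]. By (1) with $\varphi=|z|^{2i+2}$, it determines the distance distribution. It vanishes when $r$ is at least the diameter.

If the body has one corner, then $W'(r)$ can be adjusted by moving a boundary point at distance $r$ from the corner. There are two such points, which leaves freedom to deform. Moving a point also has a less regular effect at the lengths of normal chords from it. We arrange that those lengths exceed $r$, and use a function space whose regularity decreases as $r$ increases.

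### 7.1. The initial body

Identify $\mathbb R^2$ with $\mathbb C$. For small $\varepsilon>0$ put
$$a(t)=(t-\pi)^2+\tfrac1{100}(t-\pi)\big((t-\pi)^2-\pi^2\big),\qquad \gamma_0(t)=(1+\varepsilon a(t))e^{it}-(1+\varepsilon\pi^2).$$
We have $a(0)=a(2\pi)=\pi^2$ and $a'(0)<a'(2\pi)$. So $\gamma_0([0,2\pi])$ bounds a convex body $K_0$ close to a unit disc. It has positive curvature and one corner, at $0$, with interior angle close to $\pi$.

Put $\rho=|\gamma_0|$. Say that a chord $\gamma_0(s)\gamma_0(t)$ is *normal at $t$* if it is perpendicular to $\gamma_0'(t)$.

**Lemma 7.1.** *For small $\varepsilon$ the following hold.*

*(i) The function $\rho$ has exactly one critical point $t_*$ in $(0,2\pi)$, a nondegenerate maximum with value $D$. The chord from $0$ to $\gamma_0(t_*)$ is the only diameter. It is not normal at $0$ or $2\pi$, and it is not an axis of symmetry.*

*(ii) There is a compact set $\mathcal B\subset(0,2\pi)\setminus\{t_*\}$ such that $\rho(\mathcal B\cap(0,t_*))$ and $\rho(\mathcal B\cap(t_*,2\pi))$ are disjoint, with this property: if $s\in[0,2\pi)\setminus\mathcal B$, $t\in[0,2\pi]$, and $\gamma_0(s)\gamma_0(t)$ is normal at $t$, then this chord is longer than $\rho(s)$ and is not normal at $s$.*

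*Proof.* As $\varepsilon\to0$, chord and tangent directions converge uniformly to those of the circle. So normal chords join nearly antipodal parameters. Near the antipode, the distance from a fixed boundary point is strictly concave in the parameter. This remains true across the corner, where its derivative jumps down. Hence a chord normal at $t$ ends at the unique farthest point from $\gamma_0(s)$.

For $t=s+\pi+y$ with $y$ small, the chord length is
$$2\cos(y/2)\Big(1+\tfrac\varepsilon2\big(a(s)+a(t)\big)\Big)+O(\varepsilon^2),$$
and this expansion may be differentiated. The chord is normal at $t$ when $y=2\varepsilon a'(t)+O(\varepsilon^2)$, and at $s$ when $y=-2\varepsilon a'(s)+O(\varepsilon^2)$. In particular $t_*=\pi+2\varepsilon a'(\pi)+O(\varepsilon^2)$ and $\rho''(t_*)=-\frac12+O(\varepsilon)$.

The function $G(s)=a(s)+a(s+\pi)$ is strictly convex on $[0,\pi]$, with $G(0)=G(\pi)$ and
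$$G'(0)=-2\pi+\tfrac{\pi^2}{100},\qquad G'(\pi)=2\pi+\tfrac{\pi^2}{100},\qquad G'(\pi/2)\ne0 .$$
Let $s_0\ne\pi/2$ be its minimum point.

A chord normal at both ends has parameters $s_0+O(\varepsilon)$ and $s_0+\pi+O(\varepsilon)$. Its length is $2+\varepsilon G(s_0)+O(\varepsilon^2)$, which is less than $D=2+\varepsilon G(0)+O(\varepsilon^2)$. The values of $\rho$ at its ends tend to the distinct numbers $2\sin(s_0/2)$ and $2\cos(s_0/2)$, both in $(0,2)$.

The chords from the corner that are normal at $0$ and at $2\pi$ end at the parameters
$$t_*-2\varepsilon G'(0)+O(\varepsilon^2)\quad\text{and}\quad t_*-2\varepsilon G'(\pi)+O(\varepsilon^2).$$
Their lengths are $D-\varepsilon^2G'(0)^2+O(\varepsilon^3)$ and $D-\varepsilon^2G'(\pi)^2+O(\varepsilon^3)$. These differ, which excludes symmetry.

Let $\mathcal B$ consist of these two parameters and suitable closed $O(\varepsilon)$-neighbourhoods of $s_0$ and $s_0+\pi$. Both assertions follow. ∎

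### 7.2. The perturbations

Fix $\varepsilon$. Let $t_+:[0,D]\to[0,t_*]$ and $t_-:[0,D]\to[t_*,2\pi]$ be the inverse branches of $\rho$. Each $t_\pm(p)$ is a smooth function of $\sqrt{D-p}$.

Choose a smooth partition of unity $\chi_++\chi_-=1$ on $[0,D]$ such that $\chi_+=1$ near both endpoints and the sets $S_\pm=t_\pm(\operatorname{supp}\chi_\pm)$ avoid $\mathcal B$. Choose a nondegenerate compact interval $J\subset(t_*,2\pi)$ disjoint from $\mathcal B\cup S_-$. Put $S=S_+\cup S_-\cup J$.

The formula for $\gamma_0$ also makes sense for $t<0$. Choose $\delta>0$ so that $S\subset[0,2\pi-\delta)$, $\gamma_0$ is injective on $[-\delta,2\pi)$, and
$$\text{no chord from }\gamma_0(S)\text{ is normal at any }t\in[-\delta,0]\cup[2\pi-\delta,2\pi].\tag{6}$$
This is possible by Lemma 7.1(ii) and because short chords are nearly tangent. By compactness there is $\theta>0$ such that every chord from $\gamma_0(s)$, $s\in S$, that is normal at its other end has length at least $\rho(s)+\theta$.

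Choose $0=r_0<r_1<\cdots<r_N=D$ with gaps less than $\theta$. None of these choices depends on $k$, which we may take large. Put $k_j=k+8(N-j)$, and define the Banach space
$$\mathcal Y=\{g\in C^k[0,D]:\ g\in C^{k_j}[0,r_j]\text{ for }1\le j\le N\}.$$
Let $\mathcal Y_0$ be the closed subspace of functions whose derivatives of orders $0,\dots,k_1$ vanish at $0$ and whose derivatives of orders $0,\dots,k$ vanish at $D$. It has finite codimension. Let $\mathcal Z$ be the space of $C^{k_1}$ functions on $\mathbb R$ supported in $J$. We use the following fact.

**(M)** If $B(r,y)$ is a smooth function of $(\sqrt{D-r},y)$ with $B(r,0)=0$, then $f\mapsto B(\cdot,f)$ is a smooth map $\mathcal Y_0\to\mathcal Y_0$ near $0$.

Only the endpoint $D$ needs comment. Near it, the $C^k$ functions $h$ on $r<D$ with $(D-r)^ih^{(i)}$ bounded for $i\le k$ form a Banach algebra. This algebra contains $\sqrt{D-r}$ and $f$, and smooth functions act smoothly on it. Its elements are bounded multipliers of the functions vanishing to order $k$ at $D$, since these satisfy $f^{(i)}=o((D-r)^{k-i})$. Writing $B=y\tilde B$ proves (M).

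Put $e_1=\gamma_0'(0)$, $e_2=\gamma_0'(2\pi)$ and
$$\kappa(z)=\frac{z\wedge e_1}{\langle z,e_1\rangle}-\frac{z\wedge e_2}{\langle z,e_2\rangle}.$$
By (6), $\kappa(\gamma_0(t))$ is smooth near $S$; at $t=0$ it is defined by its limit. It never vanishes, because $e_1$ and $e_2$ are not parallel.

For small $x=(g,\psi)\in\mathcal Y_0\times\mathcal Z$ define
$$\gamma=e^{i\varphi}\gamma_0,\qquad \varphi(t)=\mp\frac{\chi_\pm(\rho(t))\,g(\rho(t))}{\kappa(\gamma_0(t))}+\psi(t).$$
The upper signs apply on $[0,t_*]$, the lower signs on $[t_*,2\pi]$, and $\varphi=0$ for $t<0$. Then $|\gamma|=\rho$, and $\gamma=\gamma_0$ off $S$. The curve is $C^k$, and it is $C^{k_j}$ near each $s\in S$ with $\rho(s)<r_j$.

For small $x$, the curve $\gamma([0,2\pi])$ bounds a convex body $K_x$ with positive curvature and one corner. Its diameter is still $D$. Indeed, by Lemma 7.1(i), a nearly maximal chord has one end near the corner, and moving that end to the corner lengthens it.

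These bodies are pairwise non-congruent. A congruence must fix the corner and its farthest point $\gamma_0(t_*)$. It cannot be the reflection in the diameter, since both bodies are close to the asymmetric body $K_0$. So it is the identity. Then the two functions $\varphi$ agree, and hence so do the parameters.

Choose $m\in C_c^\infty(-\delta,2\pi)$ equal to $1$ on $[-\delta/2,2\pi-\delta/2]$, and put $n=\mathbf 1_{[0,2\pi]}-m$. Inserting these weights in the two variables of the integral for $W$ gives
$$W=W_{mm}+2W_{mn}+W_{nn}.$$
The last term does not depend on $x$. Let $\Delta_{mm}$ and $\Delta_{mn}$ denote $W_{mm}$ and $W_{mn}$ minus their values at $x=0$.

### 7.3. The term without a corner

**Lemma 7.2.** *For large $k$ and each $j$, the map $x\mapsto\Delta_{mm}'$ is $C^1$ near $0$, with values in $C^{k_j+2}[0,r_j]$.*

*Proof.* Put
$$A(s,t)=\int_0^1\gamma'(s+u(t-s))\,du,\qquad \sigma=(t-s)|A|,\qquad \mathbf u=A/|A| .$$
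On $(\operatorname{supp}m)^2$ the vector $A$ does not vanish, and $\sigma$ is the signed chord length. Moreover $\sigma_t=\langle\mathbf u,\gamma'(t)\rangle$ and $\sigma_s=-\langle\mathbf u,\gamma'(s)\rangle$.

The number $W_{mm}(r)$ is the mass of $[-r,r]$ under the push-forward by $\sigma$ of $m(s)m(t)\langle\gamma'(s),\gamma'(t)\rangle\,ds\,dt$. A partition of unity splits the Fourier transform of this measure into finitely many integrals
$$I(x,\tau)=\iint\zeta(s,t)\langle\gamma'(s),\gamma'(t)\rangle e^{i\tau\sigma}\,ds\,dt,$$
with each smooth $\zeta$ supported close to a point $(\bar s,\bar t)$. We classify these points using $\gamma_0$.

If $|\sigma|>r_j$, the piece contributes nothing on $[-r_j,r_j]$. If $\sigma_s=\sigma_t=0$, then neither $\bar s$ nor $\bar t$ lies in $S$, so the piece is independent of $x$. For the remaining pieces we prove, uniformly for small $x$, that
$$I(x,\tau)=O(|\tau|^{-k_j-7}).\tag{7}$$
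We may assume $\tau>0$.

*Exactly one derivative vanishes,* say $\sigma_t=0\ne\sigma_s$. The point is then off the diagonal. Either $\bar s\notin S$, or $\rho(\bar s)\le r_j-\theta<r_{j-1}$. In both cases $\gamma$ is bounded in $C^{k_j+8}$ near $\bar s$. Integrating by parts $k_j+7$ times in $s$ gives (7).

*Neither derivative vanishes.* This case includes the diagonal. Put $h=\tau^{-3/4}$. Mollifying with a kernel having enough vanishing moments, write $\gamma=\gamma_h+\xi$, where
$$\|\xi\|_{C^1}\le Ch^{k-1},\qquad \|\gamma_h\|_{C^{1+i}}\le C_ih^{-i}\quad(i\ge0).$$
Expand $I$ about $\gamma_h$ to first order in $\xi$. The remainder is
$$O(\tau^2\|\xi\|_{C^1}^2)=O(\tau^{2-\frac32(k-1)}).$$
In the zeroth-order term, each integration by parts in either variable gains $(\tau h)^{-1}=\tau^{-1/4}$. So this term decays faster than any power of $\tau$.

The first variation of $\sigma$ is $\langle\mathbf u,\xi(t)-\xi(s)\rangle$. Hence each first-order term contains $\xi$ or $\xi'$ in only one of the two variables. Integrating by parts in the other variable shows that these terms also decay faster than any power. This proves (7) once $\frac32(k-1)-2\ge k_1+7$, which holds for large $k$.

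It remains to differentiate in $x$. The $M$-th derivative of $I$ in $x$ is $O(\tau^M)$ for every $M$. Along a line in parameter space, use the interpolation inequality
$$\epsilon|f'(0)|+\epsilon^2|f''(0)|\le C_M\big(\sup|f|+\epsilon^M\sup|f^{(M)}|\big),$$
with suprema over $[-\epsilon,\epsilon]$. Taking $\epsilon=\tau^{-3/2}$ and $M$ large shows that the first two $x$-derivatives of $I$ are uniformly $O(\tau^{-k_j-4})$ on a smaller ball. Fourier inversion proves the lemma. ∎

### 7.4. The corner term

**Lemma 7.3.** *The formula $V(x)(r)=\Delta_{mn}'(r)/r$ defines a $C^1$ map into $\mathcal Y$ near $x=0$. For large $k$, the derivative $\partial_gV(0):\mathcal Y_0\to\mathcal Y$ is Fredholm.*

*Proof.* Put $\alpha_1(u)=\gamma_0(-u)$ and $\alpha_2(u)=\gamma_0(2\pi-u)$. Then
$$W_{mn}(r)=\int m(s)\langle Y(\gamma(s),r),\gamma'(s)\rangle\,ds,$$
where $Y=Y_1-Y_2$ and
$$Y_i(z,r)=\int_0^\delta\beta_i(u)\,\mathbf 1_{\{|z-\alpha_i(u)|\le r\}}\,\alpha_i'(u)\,du .$$
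The weights $\beta_i$ are smooth, equal to $1$ near $0$ and to $0$ near $\delta$. The field $Y$ does not depend on $x$. We need it only at points $z=e^{i\vartheta}\gamma_0(s)$, with $s\ge0$ near $S$ and $\vartheta$ small.

*Structure of $Y$.* By (6), the function $u\mapsto|z-\alpha_i(u)|$ has nonzero derivative. By the implicit function theorem, for $r>0$ the field $Y$ is continuous, and is smooth up to the boundary on each side of $\{|z|=r\}$.

At $r=|z|$, the solution $u$ of $|z-\alpha_i(u)|=r$ has gradient $z/\langle z,\alpha_i'(0)\rangle$. Hence, as $r$ increases through $|z|$, the function $\operatorname{curl}_zY_i$ jumps by $(z\wedge e_i)/\langle z,e_i\rangle$. This holds whether the distance increases or decreases in $u$. So $\operatorname{curl}_zY$ jumps by $\kappa(z)$.

Choose a small $\bar r<r_1$, independent of $k$. For $r\le\bar r$, only points $z$ near the corner matter. Such a point makes an obtuse angle with each $\alpha_i'(0)$, so $Y=0$ for $|z|\ge r$. For $|z|\le r$, substitute $u=r\omega$. The equation becomes
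$$|z/r-\alpha_i(r\omega)/r|=1 .$$
It is smooth in $(z/r,r,\omega)$ down to $r=0$, with nonzero $\omega$-derivative. Therefore $Y=r\tilde Y(z/r,r)$ with $\tilde Y$ smooth, and $\operatorname{curl}_zY$ is a smooth function of $(z/r,r)$.

*Formula for $V$.* Put $f_\pm=\varphi\circ t_\pm$. By (M), these belong to $\mathcal Y_0$ and depend linearly and boundedly on $x$. Green's theorem gives
$$\Delta_{mn}(r)=\sum_\pm\mp\int_0^D\!\!\int_0^{f_\pm(p)}(\operatorname{curl}Y)\big(e^{i\vartheta}\gamma_0(t_\pm(p)),r\big)\,d\vartheta\;p\,dp .$$
Split the outer integral at $p=r$ and differentiate. We get $V=V_0+V_1$, where the boundary term is
$$V_0(r)=\sum_\pm\mp\int_0^{f_\pm(r)}\kappa\big(e^{i\vartheta}\gamma_0(t_\pm(r))\big)\,d\vartheta .$$
Here and below, kernels may be cut off outside a fixed neighbourhood of the supports of $f_\pm$. By (M), $V_0$ is a smooth map into $\mathcal Y$. By the definition of $\varphi$, its $g$-derivative at $0$ is the inclusion $g\mapsto g$.

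For $r\ge\bar r/2$, the remaining term has the form
$$V_1(r)=\sum_\pm\Big(\int_0^rB_1^\pm(r,p,f_\pm(p))\,dp+\int_r^DB_2^\pm(r,p,f_\pm(p))\,dp\Big).$$
The kernels $B_i^\pm(r,p,y)$ are smooth in $(r,\sqrt{D-p},y)$ and vanish at $y=0$. Differentiating in $r$ gives integrals of the same form and boundary terms covered by (M). So on this range $V_1$ depends smoothly on $x$ and has one more derivative than $\mathcal Y$ requires.

For $r\le\bar r$, note that $r\partial_r$ preserves smooth functions of $(z/r,r)$. The substitution $p=ur$ gives
$$V_1(r)=\int_0^1B_3(u,r,f_+(ur))\,du$$
with $B_3$ smooth. This is a smooth map into $C^{k_1}[0,\bar r]$, and the first assertion follows.

*The Fredholm property.* Split $V_1$ using a cutoff supported in $[0,\bar r)$ and equal to $1$ on $[0,\bar r/2]$. By Arzelà–Ascoli, $\partial_gV(0)$ differs by a compact operator from $g\mapsto g+Tg$, where
$$Tg(r)=\int_0^1b(u,r)\,g(ur)\,du .$$
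Here $b$ is smooth, independent of $k$, and zero for $r\ge\bar r$. The operator $T$ preserves $\mathcal Y_0$. In the $k_1$-th derivative of $Tg$, the term containing $g^{(k_1)}$ carries a factor $u^{k_1}$. With the norm of $\mathcal Y$ taken as the maximum of the sup norms of the derivatives, this gives
$$\|Tg\|_{\mathcal Y}\le\frac{\sup|b|}{k_1+1}\|g\|_{\mathcal Y}+C_k\|g\|_{C^{k_1-1}[0,r_1]} .$$
For large $k$ the first coefficient is less than $1$, and the last seminorm is compact. So for $0\le\lambda\le1$, the operator $1+\lambda T$ on $\mathcal Y_0$ has closed range and finite-dimensional kernel. By continuity of the semi-Fredholm index, $1+T$ has index zero. Since $\mathcal Y_0$ has finite codimension in $\mathcal Y$, the lemma follows. ∎

### 7.5. Conclusion

Define
$$\mathcal F(x)=\Big(\Delta_{mm}'(0),\ \frac{\Delta_{mm}'(r)-\Delta_{mm}'(0)}r+2V(x)(r)\Big)\in\mathbb R\times\mathcal Y .$$
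The value $\mathcal F(x)$ determines $W$ on $[0,D]$, and $W$ vanishes beyond $D$. So parameters with the same value of $\mathcal F$ give equivalent bodies.

Division by $r$ costs one derivative. By Lemma 7.2, the terms involving $\Delta_{mm}$ are therefore $C^1$ with compact derivative. By Lemma 7.3, $\mathcal F$ is $C^1$ and $\partial_g\mathcal F(0)$ is Fredholm.

Choose a closed subspace of finite codimension in $\mathcal Y_0$ that this derivative maps isomorphically onto a closed subspace $\mathcal Y_1$ of finite codimension $l$ in $\mathbb R\times\mathcal Y$. Let $\mathcal X$ be a closed complement of the chosen subspace in $\mathcal Y_0\times\mathcal Z$. It is infinite-dimensional, because $\mathcal Z$ is. By the inverse function theorem, there are local $C^1$ coordinates $(y,\xi)\in\mathcal Y_1\times\mathcal X$ in which
$$\mathcal F(y,\xi)=(y,h(y,\xi)),\qquad h(y,\xi)\in\mathbb R^l .$$

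Choose a point of this neighbourhood at which the rank of $\partial_\xi h$ is maximal. The rank is locally constant there. By the constant rank theorem, the level set of $\mathcal F$ through this point is locally a $C^1$ submanifold of $\{y\}\times\mathcal X$ of codimension at most $l$. It is therefore infinite-dimensional. The corresponding bodies $K_x$, translated to lie near the unit disc, form the required planar family.

Finally, let $C=[0,1]^{d-2}$. Since $H_{K\times C}=H_KH_C$, the bodies $K_x\times C$ are mutually equivalent. Their non-polygonal two-dimensional faces are copies of $K_x$, so they are pairwise non-congruent. ∎
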